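\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\cost}{\kappa}

\title{Bipartite maps and the generating function of triangulated spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bipartite maps are the two-dimensional case of coloured triangulations, and their generating functions on a fixed surface are explicitly known. In dimension $d\geq 4$ it is not known whether the generating function of triangulated spheres even has a positive radius of convergence (Gromov's question). We prove that this counting problem is equivalent to an extremal problem about individual bipartite maps. Call \emph{volume} of a map the least number of simplices of a triangulated $d$-sphere in which its cubic graph can be drawn. Both the largest and the typical volume of a map with $n$ edges are of order $n\log n/h$, where $h$ is the entropy per simplex of triangulated $d$-spheres, at a size between $n/\log n$ and $n\log n$. In particular, there are only exponentially many spheres if and only if \emph{one} sequence of maps has volume of order $n\log n$. We do not decide whether this holds. We do prove that the relative form of the statement is false: every map can be drawn, with all its cycles null-homotopic, in a closed $d$-manifold with $O(n\log n/\log\log n)$ simplices.
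\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{bipartite map} is a graph with black and white vertices and no monochromatic edge, cellularly embedded in a closed oriented surface. Equivalently, it is a triangulation of that surface whose vertices are properly coloured with three colours (precise definitions are in Section~\ref{sec:defs}). Once the surface is fixed, the enumeration of these objects is very well understood. After the work of Tutte~\cite{Tutte} and of Bender and Canfield~\cite{BC}, Chapuy and Fang~\cite{CF} proved that in each genus the generating function of rooted bipartite maps, with all face degrees recorded, is rational in an explicit set of variables. A basic feature of this theory is that a fixed surface carries only exponentially many maps with $n$ edges, although there are at least $n!$ of them when the surface is allowed to vary.

In higher dimension even this feature is in doubt. The question whether the $d$-sphere has at most exponentially many triangulations with $N$ simplices arose in quantum gravity~\cite{ADJ,DJ} and was put forward by Gromov~\cite{Gromov}. A positive answer is necessary for any analogue of the rationality theorems. Exponential bounds are known for special families, notably the locally constructible spheres of Durhuus and Jonsson~\cite{DJ} and of Benedetti and Ziegler~\cite{BZ}. For all spheres, Rivasseau~\cite{Rivasseau} and then Chapuy and Perarnau~\cite{CP} gave bounds of the form $N^{\alpha N}$ with $\alpha>0$. In dimension three the question has been reduced to other \emph{counting} problems by Collet, Eckmann and Younan~\cite{CEY} and by Durhuus and Pavelka~\cite{DP}.

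A second line of work asks how much room a graph needs inside a space without topology. Kolmogorov and Barzdin~\cite{KB} and Gromov and Guth~\cite{GG} studied this in Euclidean space. Freedman and Hastings~\cite{FH} showed that the cycles of a graph can be killed, with bounded geometry, at a polylogarithmic cost per edge. In one direction the two subjects are linked by a familiar argument, used for flip distances by Sleator, Tarjan and Thurston~\cite{STT}: if there are few spheres, then most of the $n!$ maps cannot fit in a small one.

Our main result (Theorem~\ref{thm:main}) is that, in each dimension $d\geq4$, this counting argument loses only a constant factor, up to a logarithmic change in the size of the spheres being counted. If there are many spheres, whatever they look like, then \emph{every} bipartite map fits in a small sphere of the same dimension. Thus an upper bound on the number of all triangulated spheres follows from a lower bound for a single sequence of maps, which one is free to choose. We stress that Gromov's question itself is not settled here.

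It is then natural to look for such a lower bound using only the fact that the cycles of the map are contractible in the ambient space. Our second result (Theorem~\ref{thm:relative}) shows that the bound $n\log n$ cannot be obtained in this way. If the ambient manifold may have a fundamental group which the map does not see, then $O(n\log n/\log\log n)$ simplices always suffice, and the corresponding generating function diverges.

The proofs borrow several ideas. We use the factorisation of permutations behind rearrangeable switching networks~\cite{Benes}, and the product decomposition of finite simple groups conjectured by Liebeck, Nikolov and Shalev~\cite{LNS} and proved by Gill, Lifshitz, Pyber and Szab\'o~\cite{GLPS} and Lifshitz~\cite{Lifshitz}. The local thickening of a $2$-complex into a manifold is a standard device, see for instance~\cite{FH}. The use of a table of all small cases is familiar from circuit complexity, where it goes back to Lupanov~\cite{Lupanov}. What is new, to our knowledge, is the use of \emph{arbitrary} triangulated spheres as the switches of a network, and the sharing of one null-homotopy between many copies of a graph.

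Section~\ref{sec:main} contains the definitions and the statements. In Section~\ref{sec:strategy} we prove Theorem~\ref{thm:main} from three propositions, which are established in Sections~\ref{sec:operations} and~\ref{sec:thickening}. Theorem~\ref{thm:relative} is proved in Section~\ref{sec:relative}, and Section~\ref{sec:comments} discusses what remains open.

\section{Maps, triangulations, and the main results}
\label{sec:main}

\subsection{Maps, triangulations.}
\label{sec:defs}

Graphs may have loops and multiple edges. A \emph{$(d+1)$-coloured graph} is a finite connected bipartite graph, with black and white vertices, whose edges have colours in $\{0,\dots,d\}$, so that each vertex meets exactly one edge of each colour. Isomorphisms preserve all colours.

Given such a graph $G$, take one $d$-simplex for each vertex of $G$, and colour the vertices of this simplex $0,\dots,d$. For each edge of colour $j$, glue the facets opposite to $j$ in the two corresponding simplices, respecting colours. The result is the \emph{coloured triangulation} $X(G)$, in which $G$ is embedded as the dual graph. We call $G$ \emph{spherical} if $X(G)$ is homeomorphic to the sphere $S^d$. The barycentric subdivision of a triangulated closed connected orientable manifold is a coloured triangulation, and Gromov's question has the same answer with or without colours, see~\cite{CP}.

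Let $\Sym_k$ be the symmetric group on $\{0,\dots,k-1\}$. Suppose that the white vertices of $G$ are labelled $0,\dots,k-1$. Following an edge of colour $j$ and then an edge of colour $0$ defines a permutation $\pi_j\in\Sym_k$. The tuple $(\pi_1,\dots,\pi_d)$ acts transitively, and it determines $G$.

A bipartite map $\m$ with $n$ labelled edges is a transitive pair $(\sigma_\circ,\sigma_\bullet)$ in $\Sym_n$, recording the rotations around white and black vertices~\cite{CF}. We let $G(\m)$ be the $3$-coloured graph with $(\pi_1,\pi_2)=(\sigma_\circ,\sigma_\bullet^{-1})$. It is a cubic graph on $2n$ vertices, dual to the triangulation obtained from $\m$ by adding a vertex in each face. All our maps are unlabelled and \emph{rooted}, which amounts to distinguishing a white vertex of $G(\m)$. There are at least $n!$ maps with $n$ edges, since this is the number of those for which $\sigma_\circ$ has a single cycle.

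\subsection{Notation for series and volumes}
\label{sec:notation}

From now on $d\geq 4$ is fixed, and all constants may depend on $d$. Let $s_d(N)$ be the number of isomorphism classes of spherical $(d+1)$-coloured graphs with $N$ vertices ($N$ is even). We introduce their generating function, and their \emph{entropy per simplex} up to size $x\geq4$:
\[
S_d(t):=\sum_{N} s_d(N)\,t^N,
\qquad
h_d(x):=\max_{2\leq 2k\leq x}\ \frac{\log s_d(2k)}{2k}.
\]
The function $h_d$ is nondecreasing, and $h_d(x)=O(\log x)$ because $s_d(2k)\leq k!^{\,d}$. Gromov's question asks whether $h_d$ is bounded.

We write $\theta$ for the $(d+1)$-coloured graph with two vertices, which is spherical. Inserting into one edge of $\theta$ a pair of vertices joined by the $d$ other colours gives again a spherical graph. The colour of that edge can be chosen freely, so $s_d(4)\geq2$ and $h_d(4)>0$.

A graph $H$ \emph{contracts onto} a graph $\Lambda$ if $\Lambda$ is obtained from $H$ by contracting the edges of a forest. A \emph{drawing} of the map $\m$ in the triangulation $X(G)$ is a subgraph $H$ of $G$ that contracts onto $G(\m)$, colours being ignored. Note that only the cubic graph is drawn, and not the surface. The drawing is \emph{inessential} if every cycle of $H$ is null-homotopic in $X(G)$. We define:
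\begin{itemize}[itemsep=0pt]
\item the \emph{volume} $v_d(\m)$, the least number of $d$-simplices of a coloured triangulation of $S^d$ containing a drawing of $\m$;
\item the \emph{relative volume} $w_d(\m)$, the least number of $d$-simplices of a coloured triangulation of a closed $d$-manifold containing an inessential drawing of $\m$.
\end{itemize}
If $\m$ has $n$ edges then $2n\leq w_d(\m)\leq v_d(\m)$. We let $V_d(n)$ be the largest volume of a map with $n$ edges.

\subsection{Generating functions and the main results}

\begin{thm}[Main result -- volume and entropy]\label{thm:main}
Let $d\geq 4$. There are constants $c,C>0$ such that, for $n$ large enough, every bipartite map $\m$ with $n$ edges satisfies
\begin{equation}\label{eq:upper}
v_d(\m)\leq C\,\frac{n\log n}{h_d(n/\log n)},
\end{equation}
and all but at most $\sqrt{n!}$ of these maps satisfy
\begin{equation}\label{eq:lower}
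v_d(\m)\geq c\,\frac{n\log n}{h_d(n\log n)}.
\end{equation}
\end{thm}

\begin{cor}[Equivalent forms of Gromov's question]\label{cor:gromov}
For each $d\geq4$ the following are equivalent:
\begin{enumerate}[label=(\roman*), itemsep=0pt]
\item the series $S_d(t)$ has a positive radius of convergence;
\item the series $\sum_{\m}t^{v_d(\m)}$, over bipartite maps of all genera, has a positive radius of convergence;
\item for some $c>0$, a uniform random map with $n$ edges has volume at least $c\,n\log n$ with probability tending to~$1$;
\item $\limsup_{n} V_d(n)/(n\log n)>0$.
\end{enumerate}
Moreover, $s_d(N)\leq N^{o(N)}$ if and only if $V_d(n)/n\to\infty$.
\end{cor}

For the relative volume, the analogues of (ii), (iii) and (iv) are all false:

\begin{thm}[Main result -- relative case]\label{thm:relative}
Let $d\geq4$. There is a constant $C$ such that, for $n$ large enough, every bipartite map $\m$ with $n$ edges satisfies
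\[
w_d(\m)\leq C\,\frac{n\log n}{\log\log n},
\]
and this bound is achieved in a manifold with free fundamental group. In particular, the series $\sum_{\m}t^{w_d(\m)}$ has radius of convergence zero.
\end{thm}

\noindent{\bf Comments on the statements.}
\begin{itemize}[itemsep=0pt, topsep=2pt, leftmargin=12pt]
\item Both theorems are unconditional. In Theorem~\ref{thm:main} the bound~\eqref{eq:lower} is an easy count, and the substance is in~\eqref{eq:upper}. Nothing is assumed about the spheres counted by $h_d$, and in particular their vertex degrees need not be bounded.
\item The same dimension appears on both sides of~\eqref{eq:upper}. The case $d=4$, the one of main interest in quantum gravity, is included.
\item Condition (iv) only asks for one map in each of infinitely many sizes, and these sizes may be arbitrarily sparse. It nevertheless bounds the number of spheres of every size.
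\end{itemize}

\section{Fillings of permutations, and the proof strategy of Theorem~\ref{thm:main}}
\label{sec:strategy}

\subsection{Fillings}
\label{sec:fillings}

Most of the work takes place in dimension two. A \emph{complex} is a finite graph together with finitely many faces, attached along closed walks of positive length. We write $|K|$ for the number of vertices of a complex $K$. The \emph{degree} of a vertex is the number of half-edges plus the number of face corners at this vertex. If the degrees are bounded, then the number of edges and the total length of the faces are $O(|K|)$.

A \emph{marked complex} is a connected complex $K$ with a possibly empty family of vertex-disjoint subgraphs, each identified with a spherical $(d+1)$-coloured graph. We denote by $\widehat K$ the space obtained by contracting each marked subgraph to a point (one point for each of them). Put $D:=2d+30$. The following proposition turns marked complexes into triangulations.

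\begin{prop}[Thickening]\label{prop:thick}
Let $K$ be a marked complex with all degrees at most $D$. There is a $(d+1)$-coloured graph $G$ with $O(|K|)$ vertices such that:
\begin{enumerate}[label=(\arabic*), itemsep=0pt]
\item $X(G)$ is a closed $d$-manifold whose fundamental group is isomorphic to $\pi_1(\widehat K)$;
\item if $\widehat K$ is contractible, then $G$ is spherical;
\item for each connected subgraph $\Lambda$ of $K$, some subgraph $H$ of $G$ contracts onto $\Lambda$. If the cycles of $\Lambda$ are null-homotopic in $\widehat K$, then the cycles of $H$ are null-homotopic in $X(G)$.
\end{enumerate}
\end{prop}
\begin{proof}
This is done in Section~\ref{sec:thickening}.
\end{proof}

For $\sigma\in\Sym_n$, let $\Gamma(\sigma)$ be the graph on $\{0,\dots,n-1\}$ formed by the \emph{path}, whose edges join $i$ to $i+1$, and by $n$ \emph{chords}, one from $i$ to $\sigma(i)$ for each $i$. A \emph{filling} of $\sigma$ is a marked complex $K$ such that:
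\begin{enumerate}[label=(F\arabic*), itemsep=0pt]
\item $K$ contains $\Gamma(\sigma)$ as a subgraph disjoint from the marked subgraphs;
\item the vertices of $\Gamma(\sigma)$ have degree at most $9$ in $K$, and all other vertices have degree at most $D$;
\item $\widehat K$ is contractible.
\end{enumerate}
The \emph{cost} $\cost(\sigma)$ is the least value of $|K|$ over all fillings of $\sigma$.

We write $\sigma_1\oplus\dots\oplus\sigma_r$ for the permutation acting as $\sigma_1,\dots,\sigma_r$ on consecutive intervals, called \emph{blocks}, and we write $\sigma^{\oplus r}$ when all the $\sigma_i$ equal $\sigma$. A permutation is \emph{local} if it is a product, possibly empty, of disjoint transpositions of the form $(i,i+1)$. For $n=ab$, the \emph{shuffle} $\tau_{a,b}\in\Sym_n$ is given by
\[
\tau_{a,b}(xb+y)=ya+x,\qquad 0\leq x<a,\quad 0\leq y<b.
\]

\begin{prop}[Rules for the cost]\label{prop:rules}
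The cost has the following properties.
\begin{enumerate}[label=(\alph*), itemsep=0pt]
\item For $\sigma,\tau\in\Sym_n$ we have $\cost(\sigma^{-1})=\cost(\sigma)$ and $\cost(\tau\sigma)\leq\cost(\sigma)+\cost(\tau)$.
\item If $\sigma=\sigma_1\oplus\dots\oplus\sigma_r\in\Sym_n$, then $\cost(\sigma)\leq n+\sum_i\cost(\sigma_i)$.
\item If $\sigma\in\Sym_m$, then $\cost(\sigma^{\oplus r})\leq\cost(\sigma)+2rm$.
\item If $\sigma\in\Sym_n$ is local or is a shuffle, then $\cost(\sigma)\leq 2n$.
\end{enumerate}
\end{prop}
\begin{proof}
This is done in Section~\ref{sec:rules}.
\end{proof}

Rule (c) is the important one: a permutation repeated in many blocks is paid for only once. The spheres enter through the next statement.

\begin{prop}[Spheres give cheap permutations]\label{prop:cheap}
For each $k\geq1$, at least $s_d(2k)^{1/d}$ permutations in $\Sym_k$ have cost at most $3k$.
\end{prop}
\begin{proof}
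This is done in Section~\ref{sec:cheap}.
\end{proof}

\subsection{Two factorisations of permutations}
\label{sec:factor}

We have no control on which permutations Proposition~\ref{prop:cheap} provides. Two factorisations will let us pass from them to all permutations. The first one is classical~\cite{Benes}. If $m$ divides $n$, an \emph{$m$-block permutation} is an element $\beta_1\oplus\dots\oplus\beta_{n/m}$ of $\Sym_n$ with all $\beta_i\in\Sym_m$.

\begin{lemma}[Bene\v{s} factorisation]\label{lemma:benes}
Let $n=2^\nu$ and $m=2^\mu$ with $1\leq\mu\leq\nu$. Every $\sigma\in\Sym_n$ is a product of at most $2\lceil\nu/\mu\rceil$ permutations of the form $\tau^{-1}\beta\tau$, where $\tau$ is a shuffle and $\beta$ is an $m$-block permutation.
\end{lemma}
\begin{proof}
First let $\sigma$ be a permutation of a product $I\times J$ of finite sets. Form a bipartite graph on two copies of $I$, with one edge for each $\omega\in I\times J$, joining the first coordinate of $\omega$ to that of $\sigma(\omega)$. This graph is $|J|$-regular, so by K\H{o}nig's theorem its edges have a proper colouring by $J$. If $\omega=(i,j)$ has colour $\ell$ and $\sigma(\omega)=(i',j')$, then each of the three steps
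\[
(i,j)\mapsto(i,\ell)\mapsto(i',\ell)\mapsto(i',j')
\]
defines a permutation of $I\times J$. The outer steps change only the second coordinate. The middle step is a family of permutations of $I$ indexed by $J$.

Now write the integers below $n$ with $\nu$ binary digits, and cut the positions into $p=\lceil\nu/\mu\rceil$ intervals of length at most $\mu$. Apply the above with $J$ given by the last interval, and then inductively to all the permutations of the middle step at once. This writes $\sigma$ as a product of $2p-1$ permutations, each of which changes the digits of one interval only. A cyclic rotation of the digits brings this interval to the lowest positions, and so conjugates the factor to an $m$-block permutation. Cyclic rotations of the digits are shuffles.
\end{proof}

Since $2$-block permutations are local, the case $m=2$ together with rules (a) and (d) gives
\begin{equation}\label{eq:crude}
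\cost(\sigma)\leq 12\,n\log_2 n\qquad\text{for }\sigma\in\Sym_n,\ n=2^\nu\geq2.
\end{equation}

The second factorisation is the Liebeck--Nikolov--Shalev conjecture for the alternating groups $\Alt_m$.

\begin{thm}[Gill--Lifshitz--Pyber--Szab\'o~\cite{GLPS}, Lifshitz~{\cite[Theorem~1.2]{Lifshitz}}]\label{thm:LNS}
There is an absolute constant $C_0$ with the following property. If $m\geq5$ and $A\subset\Alt_m$ has at least two elements, then there are an integer $\ell\leq C_0\log|\Alt_m|/\log|A|$ and elements $g_1,\dots,g_\ell\in\Alt_m$ such that
\[
\Alt_m=(g_1^{-1}Ag_1)(g_2^{-1}Ag_2)\cdots(g_\ell^{-1}Ag_\ell).
\]
\end{thm}

The elements $g_j$ may well be expensive. However, they depend only on $A$, and not on the permutation being factorised. We can therefore use the same ones in all blocks and apply rule~(c).

\begin{lemma}\label{lemma:amplify}
Let $8\leq m\leq n$ be powers of two with $m\log_2 m\leq n$. Let $A\subset\Alt_m$ be a set of at least two permutations, each of cost at most $4m$. Then every $\sigma\in\Sym_n$ satisfies
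\[
\cost(\sigma)=O\!\left(\frac{m}{\log|A|}\; n\log n\right),
\]
with an absolute implied constant.
\end{lemma}
\begin{proof}
Take $\ell$ and $g_1,\dots,g_\ell$ from Theorem~\ref{thm:LNS}, so that $1\leq\ell\leq C_0\,m\log m/\log|A|$. Put $r=n/m$ and let $\beta=\beta_1\oplus\dots\oplus\beta_r$ be an $m$-block permutation. For each $i$ we can write
\[
\beta_i=\varepsilon_i\,(g_1^{-1}a_{1,i}\,g_1)\cdots(g_\ell^{-1}a_{\ell,i}\,g_\ell),
\]
where $a_{j,i}\in A$, and $\varepsilon_i$ is the identity or the transposition $(0,1)$ according to the parity of $\beta_i$. Hence
\[
\beta=(\varepsilon_1\oplus\dots\oplus\varepsilon_r)\,
\prod_{j=1}^{\ell}\ (g_j^{\oplus r})^{-1}\,(a_{j,1}\oplus\dots\oplus a_{j,r})\;g_j^{\oplus r}.
\]
The first factor is local. By rule (c) and~\eqref{eq:crude},
\[
\cost(g_j^{\oplus r})\leq 12m\log_2m+2n\leq14n.
\]
By rule (b), $\cost(a_{j,1}\oplus\dots\oplus a_{j,r})\leq 5n$. Therefore $\cost(\beta)\leq 2n+33\ell n\leq35\ell n$ by rules (a) and (d).

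By Lemma~\ref{lemma:benes}, an arbitrary $\sigma\in\Sym_n$ is a product of $O(\log n/\log m)$ factors, each of cost at most $35\ell n+4n$. The bound on $\ell$ gives the result.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
\label{sec:proofMain}

We first encode a map by a single permutation.

\begin{lemma}\label{lemma:encode}
Let $\m$ be a bipartite map with $n$ edges, and let $n'$ be the power of two with $6n\leq n'<12n$. There is $\sigma\in\Sym_{n'}$ such that a subgraph of $\Gamma(\sigma)$ contracts onto $G(\m)$.
\end{lemma}
\begin{proof}
Number the half-edges of $G(\m)$ from $0$ to $6n-1$, so that the three half-edges at each vertex are consecutive. Let $\sigma$ exchange the two halves of each edge and fix the integers from $6n$ to $n'-1$. In $\Gamma(\sigma)$, keep one chord for each edge of $G(\m)$, and the two path edges inside each triple. Contracting these path edges gives $G(\m)$.
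\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with~\eqref{eq:upper}. Put $h=h_d(n/\log n)$, and choose $k$ with $2k\leq n/\log n$ and $\log s_d(2k)=2kh$. Since $h>0$, we have $k\geq2$. Let $m$ be the least power of two which is at least $\max(8,k+2)$. Then $m\leq4k\leq 2n/\log n$. For large $n$ this gives $m\log_2m\leq 3n\leq n'$, where $n'$ is as in Lemma~\ref{lemma:encode}.

Extend each permutation $\pi\in\Sym_k$ given by Proposition~\ref{prop:cheap} to an even permutation $\pi\oplus\varepsilon\in\Alt_m$, with $\varepsilon\in\Sym_{m-k}$ local. By rules (b) and (d), its cost is at most $m+3k+2(m-k)\leq4m$. The set $A$ of these extensions satisfies
\[
\log|A|\geq\frac{2kh}{d}\geq\frac{mh}{2d}>0,
\]
and in particular it has at least two elements. By Lemma~\ref{lemma:amplify}, every permutation in $\Sym_{n'}$ has cost $O(n\log n/h)$. Take a smallest filling of the permutation given by Lemma~\ref{lemma:encode}, and apply Proposition~\ref{prop:thick}. We obtain a spherical graph with $O(n\log n/h)$ vertices that contains a drawing of $\m$. This proves~\eqref{eq:upper}.

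For~\eqref{eq:lower}, consider a drawing $H$ of a rooted map $\m$ in a spherical graph $G$ with $N$ vertices. Each of the $(d+1)N/2$ edges of $G$ is in one of five states: it is outside $H$, or it is contracted, or it becomes an edge of $G(\m)$ of one of the three colours. These states, together with a vertex of $H$ lying over the root, determine $\m$. So $G$ contains drawings of at most $N\,5^{(d+1)N/2}$ maps. Summing over $G$, and using that $h_d\geq h_d(4)>0$, we find a constant $C_1$ such that
\begin{equation}\label{eq:count}
\#\{\m:\ v_d(\m)\leq x\}\leq\exp\big(C_1\,x\,h_d(x)\big)\qquad\text{for }x\geq4.
\end{equation}
Take $x=c\,n\log n/h_d(n\log n)$ with $c=\min\big(h_d(4),1/(3C_1)\big)$. For large $n$ we have $4\leq x\leq n\log n$, and the right-hand side of~\eqref{eq:count} is at most $n^{n/3}\leq\sqrt{n!}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gromov}]
Condition (i) says that $h_d$ is bounded. In this case (ii) follows from~\eqref{eq:count}, while (iii) and (iv) follow from~\eqref{eq:lower}. Otherwise $h_d$ tends to infinity, since it is nondecreasing, and~\eqref{eq:upper} gives $V_d(n)=o(n\log n)$. Then (iii) and (iv) fail. So does (ii), because $n!\,t^{V_d(n)}\to\infty$ for every $t\in(0,1)$.

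The bound $s_d(N)\leq N^{o(N)}$ says that $h_d(x)=o(\log x)$. If it holds, then $V_d(n)/n\to\infty$ by~\eqref{eq:lower}. If it fails, then $h_d(x)\geq\delta\log x$ for some $\delta>0$ and infinitely many integers $x$. For $n=x^2$, the bound~\eqref{eq:upper} then gives $V_d(n)=O(n/\delta)$.
\end{proof}

\subsubsection*{What remains to be proved.}
Three statements have been used without proof:
\begin{itemize}[itemsep=0pt]
\item Propositions~\ref{prop:rules} and~\ref{prop:cheap}, which are explicit constructions of complexes, given in Section~\ref{sec:operations};
\item Proposition~\ref{prop:thick}, the only step that involves manifolds, proved in Section~\ref{sec:thickening}.
\end{itemize}

\section{Construction of fillings}
\label{sec:operations}

\subsection{Operations on fillings and proof of Proposition~\ref{prop:rules}}
\label{sec:rules}

We use two operations, neither of which changes the homotopy type of $\widehat K$. An \emph{expansion} adds a new edge between existing vertices, together with a new face that runs over this edge exactly once. Adding a \emph{collar} means gluing $\Gamma(\sigma)\times[0,1]$, with one square for each edge, to a copy of $\Gamma(\sigma)$ in $K$, and taking the free end as the new copy of $\Gamma(\sigma)$.

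If $\sigma\in\Sym_n$, a collar adds $n$ vertices. A vertex of $\Gamma(\sigma)$ meets at most four half-edges of this graph. So the new vertices have degree at most $9$, and the degrees on the old copy increase by at most $5$. It is therefore enough to build complexes satisfying (F1)--(F3) with $9$ replaced by $25$, and to add a collar at the end.

\begin{proof}[Proof of Proposition~\ref{prop:rules}]
(a) The graphs $\Gamma(\sigma)$ and $\Gamma(\sigma^{-1})$ are equal, which gives the first claim. For the second, glue fillings $K_\sigma$ and $K_\tau$ along their paths. The path is contractible, so the result satisfies (F3). For each $i$, add by an expansion the chord from $i$ to $\tau\sigma(i)$, with a triangle formed by this chord, the chord of $\sigma$ starting at $i$, and the chord of $\tau$ starting at $\sigma(i)$. The degrees on the path are at most $9+9+2+3$. With the collar, there are $|K_\sigma|+|K_\tau|$ vertices.

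(b) Take disjoint fillings of the $\sigma_i$, and add the $r-1$ path edges between consecutive blocks. These edges join contractible spaces in a chain, so (F3) holds. The degrees on the path are at most $11$, and the collar adds $n$ vertices.

(c) Let $Q$ be a path with vertices $1,\dots,r$. Glue the product complex $\Gamma(\sigma)\times Q$ to a filling of $\sigma$ along $\Gamma(\sigma)\times\{1\}$. This preserves the homotopy type. For $1\leq j<r$, add by an expansion an edge from $(m-1,j)$ to $(0,j+1)$, with the face
\[
(0,j),\ (1,j),\ \dots,\ (m-1,j),\ (0,j+1).
\]
The $r$ copies of $\Gamma(\sigma)$ and the new edges form $\Gamma(\sigma^{\oplus r})$, whose vertices have degree at most $18$. With the collar, at most $2rm$ vertices have been added.

(d) In both cases we start from the path and use only expansions, so that with the collar there are $2n$ vertices. If $\sigma$ is local, each chord is a loop or is parallel to a path edge, and we add it with a face of length one or two.

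Now let $\sigma=\tau_{a,b}$ with $a,b\geq2$, the other shuffles being the identity. We perform the following expansions, in this order.
\begin{itemize}[itemsep=0pt]
\item Add an edge from $0$ to $a$, with the face $0,1,\dots,a$. Then, for $j=1,\dots,n-a-1$, add an edge from $j$ to $j+a$, with the square $j-1,\ j,\ j+a,\ j+a-1$.
\item For $x=0,\dots,a-2$, add an edge from $x+(b-1)a$ to $x+1$, with the face
\[
x,\ x+a,\ \dots,\ x+(b-1)a,\ x+1.
\]
At this point $\sigma(i-1)$ is joined to $\sigma(i)$ by one of the new edges, for each $i=1,\dots,n-1$.
\item Add the chord at $0$, which is a loop, with a face of length one. Then, for $i=1,\dots,n-1$, add the chord from $i$ to $\sigma(i)$, with the square $i-1,\ i,\ \sigma(i),\ \sigma(i-1)$.
\end{itemize}
Each vertex meets at most $8$ half-edges and $12$ corners, as required.
\end{proof}

\subsection{Fillings from spheres and proof of Proposition~\ref{prop:cheap}}
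\label{sec:cheap}

\begin{proof}[Proof of Proposition~\ref{prop:cheap}]
Let $G$ be a spherical graph with $2k$ vertices. Choose a spanning tree of $G$, and a closed walk that starts at a white vertex and goes around this tree, using each tree edge twice. Label the white vertices $u_0,\dots,u_{k-1}$ in the order of their first visits. Let $\pi_1,\dots,\pi_d\in\Sym_k$ be the permutations of Section~\ref{sec:defs}. We claim that $\cost(\pi_j)\leq3k$ for each $j$.

Define $\phi:\Gamma(\pi_j)\to G$ as follows. The vertex $i$ is sent to $u_i$. The path edge from $i$ to $i+1$ is sent to the part of the walk between the first visits to $u_i$ and $u_{i+1}$. The chord starting at $i$ is sent to the walk of length two from $u_i$ with colours $j$ and $0$. Let $K$ be the mapping cylinder of $\phi$, with $G$ marked. It consists of $G$, the graph $\Gamma(\pi_j)$, an edge from $i$ to $u_i$ for each $i$, and one face for each edge of $\Gamma(\pi_j)$. It has $3k$ vertices. The space $\widehat K$ is the cone over $\Gamma(\pi_j)$, hence is contractible.

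It remains to check (F2). The vertices of $\Gamma(\pi_j)$ have degree at most $9$. A vertex of $G$ meets at most $d+2$ half-edges. The closed walk passes through it at most $d+1$ times, and at most one passage is shared by two consecutive parts of the walk. This gives at most $d+2$ corners, and the chords give at most two more. The degree is thus at most $2d+6\leq D$, and the claim follows.

Since $(\pi_1,\dots,\pi_d)$ determines $G$, the set $B\subset\Sym_k$ of permutations of cost at most $3k$ satisfies $|B|^d\geq s_d(2k)$.
\end{proof}

\section{Thickening of marked complexes}
\label{sec:thickening}

In this section we prove Proposition~\ref{prop:thick}. The manifold will be the boundary of a $(d+1)$-dimensional handlebody modelled on $\widehat K$, in which each marked graph is replaced by the cone over its sphere. To bound the number of simplices, we build one model depending only on $d$, and assemble everything from copies of its pieces. Let $G_1,\dots,G_p$ be the marked subgraphs of $K$, and let $L$ be their union.

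\subsection{Reduction to a fixed complex}

Cut each face of length at least four into triangles by a zigzag of diagonals, so that each corner receives at most two diagonals. Then perform four barycentric subdivisions. We keep the names $K$ and $L$. The degrees are still bounded, and the number of vertices has been multiplied by a bounded factor.

After two of these subdivisions the complex is simplicial. After three, $L$ is a full subcomplex, that is, each simplex meets $L$ in a single face or not at all. After the fourth, \emph{two vertices of $L$ at distance at most two in $K$ are at distance at most two in $L$}. Indeed, view them as simplices of the third subdivision. If they have a common neighbour $\rho$ outside $L$, then both are faces of $\rho$, hence of the simplex $\rho\cap L$. The other cases are immediate.

Let $\theta'$ be the graph $\theta$ with each edge cut into $16$ edges. The colours of the graphs $G_i$ define a covering map $L\to\theta'$. Since the degrees are bounded, we can greedily label the vertices outside $L$ by elements of a fixed finite set $\Sigma$, so that distinct vertices at distance at most two have distinct labels.

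Let $K_0$ be the simplicial complex whose vertices are those of $\theta'$ and the elements of $\Sigma$. Its simplices are the sets of at most three vertices whose intersection with $\theta'$ is empty, a vertex, or an edge. It depends only on $d$. We have defined a simplicial map
\[
f:K\longrightarrow K_0,\qquad f^{-1}(\theta')=L,
\]
which is injective on the closed star of each vertex.

\subsection{The model}

Choose a regular neighbourhood $U_0$ of the dual graph $\theta$ in the sphere $X(\theta)$, disjoint from the faces of dimension $d-2$. Decompose it into $d$-dimensional handles, with one $0$-handle for each vertex of $\theta'$ and one $1$-handle for each edge. For any coloured graph $G$, the natural map $X(G)\to X(\theta)$ is a covering away from the faces of dimension $d-2$. The preimage $U(G)$ of $U_0$ is therefore the covering of $U_0$ that corresponds to $G\to\theta$.

We now build a piecewise linear $(d+1)$-manifold $Y_0$, with one handle $B_s$ of index $\dim s$ for each simplex $s$ of $K_0$. The handles for $\theta'$ are those of $U_0$ multiplied by $[0,1]$. Everything that is attached to them, or drawn on them, is placed in the interior of $U_0\times\{1\}$. We first add $0$-handles and $1$-handles for the remaining vertices and edges, keeping the manifold orientable.

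On the boundary of this manifold we draw two kinds of objects:
\begin{itemize}[itemsep=0pt]
\item for each triangle of $K_0$, a circle made of one arc on each of the six handles given by its vertices and edges;
\item a copy $Z_0$ of the $1$-skeleton of $K_0$, made of one star on each $0$-handle and one arc along each $1$-handle.
\end{itemize}
The boundary has dimension $d\geq4$, so these objects can be chosen embedded and pairwise disjoint. By orientability, the circles have regular neighbourhoods homeomorphic to $S^1\times D^{d-1}$. We take them pairwise disjoint, disjoint from $Z_0$, and each contained in the six handles met by its circle. Attaching $2$-handles along them gives $Y_0$.

Finally, glue $X(\theta)$ to $Y_0$ along $U_0=U_0\times\{0\}$. Fix once and for all a triangulation of the resulting compact polyhedron in which the handles, the graph $Z_0$, and the faces of the two simplices of $X(\theta)$ are subcomplexes.

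\subsection{Proof of Proposition~\ref{prop:thick}}

\begin{proof}[Proof of Proposition~\ref{prop:thick}]
Take a copy of $B_{f(s)}$ for each simplex $s$ of $K$. Whenever $s\subset s'$, glue the two copies along $B_{f(s)}\cap B_{f(s')}$. Since $f$ is injective on stars, the attaching regions used on any one handle are distinct attaching regions of the model. We thus obtain a $(d+1)$-dimensional handlebody $Y$ with one handle for each simplex of $K$. It is orientable, because $Y_0$ is. It contains $U(G_i)\times[0,1]$ for each $i$, with $U(G_i)\times\{0\}\subset\partial Y$.

As $G_i$ is spherical, the cone over $X(G_i)$ is a topological $(d+1)$-ball. Glue it to $Y$ along $U(G_i)=U(G_i)\times\{0\}$. Let $W$ be the compact orientable topological manifold obtained by doing this for all $i$, and put $M=\partial W$.

\smallskip
\noindent\emph{Topology of $M$.} The union of the $i$-th cone with $U(G_i)\times[0,1]$ is a ball with a partial collar added, so it is again a ball. Hence $W$ is built from disjoint balls by attaching handles of index $1$ and $2$, following the cells of $\widehat K$. In particular $W$ is homotopy equivalent to $\widehat K$.

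In the dual decomposition, $W$ is built from $M\times[0,1]$ by attaching handles of index at least $d-1\geq3$. So $M$ is connected, and the inclusion induces an isomorphism
\begin{equation}\label{eq:pi1}
\pi_1(M)\cong\pi_1(W)\cong\pi_1(\widehat K).
\end{equation}
Suppose that $\widehat K$ is contractible. Then $M$ is simply connected, and it has the integral homology of $S^d$ by Lefschetz duality. It is thus a homotopy sphere. By the topological Poincar\'e conjecture (Freedman~\cite{Freedman} for $d=4$, Newman~\cite{Newman} for $d\geq5$), it is homeomorphic to $S^d$.

\smallskip
\noindent\emph{Size of $M$.} The handles of $Y$ and the simplices of the $X(G_i)$ are $O(|K|)$ copies of triangulated pieces of the model, glued along subcomplexes. This gives $M$ the structure of a regular cell complex with $O(|K|)$ cells. Its barycentric subdivision $T$ is a simplicial complex. Let $X(G)$ be the barycentric subdivision of $T$, coloured by dimension. Then $G$ has $O(|K|)$ vertices, and (1) and (2) hold.

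\smallskip
\noindent\emph{Drawings.} The copies of the pieces of $Z_0$ contain an embedded copy $Z\subset M$ of the $1$-skeleton of $K$, which is a subcomplex of $T$. It follows the handles, so under the equivalence $W\simeq\widehat K$ the inclusion of $Z$ becomes the natural map from the $1$-skeleton of $K$ to $\widehat K$. A connected subgraph $\Lambda$ of the original complex therefore gives a subdivision $\Lambda'$ of $\Lambda$ in the $1$-skeleton of $T$. By~\eqref{eq:pi1}, the cycles of $\Lambda'$ are null-homotopic in $M$ if those of $\Lambda$ are null-homotopic in $\widehat K$.

It remains to move $\Lambda'$ into the dual graph $G$. The vertices of $G$ are the complete flags of $T$. For a vertex $v$ of $T$, the flags starting at $v$ are connected to each other by edges of colours $1,\dots,d$, because $T$ triangulates a manifold. Choose a spanning tree $R_v$ of this subgraph. These trees are pairwise disjoint. For each edge $uv$ of $\Lambda'$, choose an edge of colour $0$ joining a flag $(u,uv,\dots)$ to the flag $(v,uv,\dots)$.

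Let $H$ be the union of the chosen edges and of the trees $R_v$ for $v\in\Lambda'$. It contracts onto $\Lambda'$, hence onto $\Lambda$. The tree $R_v$ lies in the open star of $v$ in $T$, and the edge chosen for $uv$ lies in the open stars of both $u$ and $v$. By simplicial approximation, each cycle of $H$ is homotopic in $M$ to a closed walk of $\Lambda'$. This proves~(3).
\end{proof}

The proof of Theorem~\ref{thm:main} is now complete.

\section{Inessential drawings and proof of Theorem~\ref{thm:relative}}
\label{sec:relative}

In rule (c), equal blocks share a filling because they are next to each other. If we are allowed to create new cycles, then equal blocks can share a filling wherever they are. When the blocks are small enough, there are few different ones, and all their fillings together are cheap.

A \emph{weak filling} of $\sigma$ is a marked complex $K$ that satisfies (F1), (F2), and the following condition in place of (F3): the space $\widehat K$ is homotopy equivalent to a graph, and all cycles of $\Gamma(\sigma)$ are null-homotopic in it. Let $\cost^*(\sigma)$ be the least number of vertices of a weak filling. Clearly $\cost^*(\sigma)\leq\cost(\sigma)$.

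\begin{lemma}\label{lemma:weakproduct}
For $\sigma,\tau\in\Sym_n$ we have $\cost^*(\tau\sigma)\leq\cost^*(\sigma)+\cost^*(\tau)$.
\end{lemma}
\begin{proof}
Apply the construction of rule (a) to weak fillings. The new space $\widehat K$ is homotopy equivalent to $\widehat K_\sigma\vee\widehat K_\tau$, hence to a graph. Once the path is contracted, the chords of $\sigma$ and of $\tau$ are null-homotopic loops. Each chord of $\tau\sigma$ is homotopic to a product of two of them, and these chords generate the fundamental group of $\Gamma(\tau\sigma)$.
\end{proof}

\begin{lemma}\label{lemma:table}
Let $m\geq2$ be a power of two dividing $n$. Every $m$-block permutation $\beta\in\Sym_n$ satisfies
\[
\cost^*(\beta)\leq 2n+12\,m!\;m\log_2m.
\]
\end{lemma}
\begin{proof}
Write $\beta=\beta_1\oplus\dots\oplus\beta_r$. The graph $\Gamma(\beta)$ is a chain of copies of $\Gamma(\beta_1),\dots,\Gamma(\beta_r)$, joined by $r-1$ path edges which are bridges.

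For each $\alpha\in\Sym_m$ that occurs among the $\beta_i$, take one filling $K_\alpha$ with at most $12m\log_2m$ vertices, using~\eqref{eq:crude}. List the copies of $\Gamma(\alpha)$ given by the blocks with $\beta_i=\alpha$, in any order, followed by the copy contained in $K_\alpha$. Join each copy in this list to the next by a cylinder $\Gamma(\alpha)\times[0,1]$, which adds no vertex. Let $P_\alpha$ be the union of these copies, the cylinders, and $K_\alpha$. It deformation retracts onto $K_\alpha$, so $\widehat P_\alpha$ is contractible.

The resulting complex $K$ is connected. It consists of the disjoint pieces $P_\alpha$ and of the $r-1$ edges between blocks. Hence $\widehat K$ is homotopy equivalent to a graph. Every cycle of $\Gamma(\beta)$ lies in one block, thus in one $P_\alpha$, so it is null-homotopic in $\widehat K$.

Each copy of $\Gamma(\alpha)$ meets at most two cylinders, and the copy in $K_\alpha$ meets only one, so the vertices of these copies have degree at most $14$. Adding a collar to $\Gamma(\beta)$ gives a weak filling of the announced size.
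\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Let $\sigma\in\Sym_{n'}$ be given by Lemma~\ref{lemma:encode}. Let $m$ be the largest power of two not exceeding $\log n/(2\log\log n)$. For large $n$ we have $m!\leq m^m\leq\sqrt n$. By Lemma~\ref{lemma:table}, every $m$-block permutation $\beta\in\Sym_{n'}$ then satisfies $\cost^*(\beta)\leq3n'$. Since $\log m\sim\log\log n$, Lemmas~\ref{lemma:benes} and~\ref{lemma:weakproduct} and rule (d) give
\[
\cost^*(\sigma)\leq 2\left\lceil\frac{\log n'}{\log m}\right\rceil(3n'+4n')
=O\!\left(\frac{n\log n}{\log\log n}\right).
\]
Apply Proposition~\ref{prop:thick} to a smallest weak filling of $\sigma$. By (3), the manifold obtained contains an inessential drawing of $\m$. By (1), its fundamental group is free.

Finally, for $t\in(0,1)$, the maps with $n$ edges contribute at least $n!\,t^{Cn\log n/\log\log n}$ to the series $\sum_\m t^{w_d(\m)}$. This quantity tends to infinity with $n$.
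\end{proof}

\section{Final comments}
\label{sec:comments}

The obvious open problem is the order of $V_d(n)$, which lies between $n$ and $n\log n$. By Corollary~\ref{cor:gromov}, a proof that $V_d(n)/n$ tends to infinity, however slowly, would already replace the bounds $N^{\alpha N}$ of~\cite{Rivasseau,CP} by $N^{o(N)}$.

Our results also restrict the methods that can work. Theorem~\ref{thm:relative} shows that a lower bound of order $n\log n$ must use the topology of the whole ambient manifold, and not only the contractibility of the cycles of the map. Rule (c) excludes additive invariants. Indeed, suppose that a function $I$ on permutations satisfies $I\leq\cost$ and $I(\sigma\oplus\tau)\geq I(\sigma)+I(\tau)$. For $\sigma\in\Sym_m$ we get $rI(\sigma)\leq\cost(\sigma)+2rm$ for all $r$, and so $I(\sigma)\leq2m$.

In the other direction, a negative answer to Gromov's question would follow if the weak fillings of Section~\ref{sec:relative} could be replaced by fillings with $o(n\log n)$ vertices. The difficulty is that the cycles created in Lemma~\ref{lemma:table} record which blocks are equal. Killing them is another instance of the original problem, and we do not know how to do it at a lower cost.

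\end{document}
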